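\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Pb}[Tm]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\be}{{\bf e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complexity of optimal model reduction]
{Boundary interpolation and the complexity of optimal model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Best approximation of a stable rational function by stable rational functions
of lower degree is shown to be NP-hard in $H^\infty$ and in $H^2$, already for
scalar functions. For matrix valued functions both problems are strongly
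NP-hard, the first one even for approximants of degree one.
\end{quote}

\section{Introduction}

A real rational matrix function is called {\em stable} if it has no poles in the
closed right half-plane and no pole at infinity. We write $\cR$ for the class of
such functions and $\cR_r$ for those of McMillan degree at most $r$. These are
the transfer functions of stable linear systems with at most $r$ states. The
two standard measures of their size are
$$
\|F\|_\infty=\sup_{\omega\in\R}\|F(i\omega)\|\quad\mbox{and}\quad
\|F\|_2^2=\frac1{2\pi}\int_\R\operatorname{tr}F(i\omega)^*F(i\omega)\,d\omega,
$$
the second being finite only if $F(\infty)=0$. {\em Optimal model reduction}
asks for the best approximation of a given $G\in\cR$ from $\cR_r$, and in
particular for the errors
$$
E_\infty(G,r)=\inf_{F\in\cR_r}\|G-F\|_\infty,\qquad
E_2(G,r)=\inf_{F\in\cR_r}\|G-F\|_2 .
$$
A nearby problem has a complete solution, due to Adamjan, Arov and Krein
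\cite{aak}:

\medskip

{\em Let $\sigma_1\ge\ldots\ge\sigma_N$ be the Hankel singular values of a scalar
$G\in\cR$ of degree $N>r$. The uniform distance on the imaginary axis from $G$ to
the rational functions with at most $r$ poles in the left half-plane, and any
number of poles in the right one, equals $\sigma_{r+1}$.}

\medskip

This is a statement about generalized Schur functions. Only the poles on one
side of the boundary are counted, and their number is read off from the inertia
of a Hermitian matrix. When all poles are counted, one is left with Glover's
bounds \cite{glover}
\begin{equation}
\sigma_{r+1}\le E_\infty(G,r)\le\sigma_{r+1}+\ldots+\sigma_N,
\label{1.1}
\end{equation}
and with the following two problems.

\begin{Pb}
Given $G\in\cR$, an integer $r$ and a rational number $\gamma$, decide whether
$E_\infty(G,r)\le\gamma$.
\label{P:1}
\end{Pb}

\begin{Pb}
Given $G\in\cR$ with $G(\infty)=0$, an integer $r$ and a rational number
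$\gamma$, decide whether $E_2(G,r)^2\le\gamma$.
\label{P:2}
\end{Pb}

Our functions $G$ will be given as sums of simple fractions whose poles and
residues have rational real and imaginary parts. The coefficients of $G$, or a
state space realization, can be computed from these data in polynomial time.

\medskip

Optimal reduction in the uniform norm appears among the unsolved problems of
control theory in \cite{aa}. Best approximants need not be unique \cite{gt}, and
the available efficient methods, such as those of \cite{glover, meg}, guarantee
only a bounded loss of optimality. For the $H^2$ problem, necessary conditions
for an optimum go back to \cite{ml}, and the algorithms of \cite{bco, gab} search
for points that satisfy them. A global method for lowering the degree by one
leads to an eigenvalue problem of exponential size \cite{hmc}; for recent lower
bounds on the error see \cite{bbc}.

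Several other design problems are known to be NP-hard \cite{bt}. Static output
feedback stabilization was recently added to the list \cite{lof, acnt, bs}, and
so was minimal positive realization \cite{liu}. These results exploit a feedback
loop or sign constraints on a realization, and neither is present in model
reduction. Problem \ref{P:1} can be written as a matrix inequality with a rank
constraint, but the hardness of general problems of that form says nothing about
this special case. To our knowledge, neither a polynomial time algorithm nor a
proof of hardness has been given for Problem \ref{P:1} or Problem \ref{P:2}, in
the scalar or in the matrix case.

\medskip

The purpose of this paper is to prove that both problems are NP-hard. The viewpoint
of boundary conditions comes from the work of Bolotnikov and Kheifets \cite{bk} on boundary
Nevanlinna--Pick interpolation. They allow a generalized Schur function to miss
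some of its boundary conditions, and show that missed conditions and poles are
exchanged one for one. The sets of conditions that can be missed are determined
by principal submatrices of the inverse Pick matrix. (Related degree counts for
Blaschke products are in \cite{bol}.)

A loosely similar exchange occurs in model reduction. A pole of $G$ very close
to the imaginary axis acts as a boundary condition on the approximant $F$, and
$F$ can escape the condition only by spending a pole at the same place. Deciding
how to spend $r$ poles then becomes a combinatorial problem. No theorem of
\cite{bk} is used in the proofs.

\begin{Rk}
{\rm The substitution $s=(\lambda-1)/(\lambda+1)$ preserves degree and uniform
norm, and maps $\cR$ onto the stable discrete time systems. If $F(\infty)=0$, the
function $(\lambda+1)^{-1}F(\frac{\lambda-1}{\lambda+1})$ is strictly proper, has
the same degree as $F$, and has squared $H^2$ norm $\frac12\|F\|_2^2$. Hence the
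hardness results below hold in discrete time as well.}
\end{Rk}

\section{Main results}

\begin{Tm}
Problem \ref{P:1} is NP-hard for scalar functions. More precisely, given a scalar
$G\in\cR$, an integer $r$ and a rational $\theta>0$, it is NP-hard to distinguish
$E_\infty(G,r)\le1$ from $E_\infty(G,r)\ge1+\theta$. The same is true if unstable
approximants are admitted.
\label{T:1}
\end{Tm}

\begin{Tm}
Problem \ref{P:2} is NP-hard for scalar functions.
\label{T:2}
\end{Tm}

The reductions behind these two theorems use integers with polynomially many
digits. For matrix functions small integers suffice. We call a problem
{\em strongly NP-hard} if it remains NP-hard when all numerators and denominators
in the data are bounded by a polynomial in the degree and the size of $G$.

\begin{Tm}
$(1)$ Problem \ref{P:1} is strongly NP-hard for square matrix functions and $r=1$.

$(2)$ Problem \ref{P:2} is strongly NP-hard for column functions, that is, for
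systems with a single input.
\label{T:3}
\end{Tm}

For fixed $r$, the scalar Problem \ref{P:1} is a first order sentence over $\R$
with a bounded number of variables, so it can be decided in polynomial time
\cite{bpr}. Thus $r$ has to grow in Theorem \ref{T:1}, in contrast with Theorem
\ref{T:3}. All our reductions leave a gap between the positive and the negative
instances. It is at least $2^{-\rm poly}$ in Theorems \ref{T:1} and \ref{T:2}, and
at least $1/{\rm poly}$ relative to the error in Theorem \ref{T:3}. This gives:

\begin{Cy}
Unless ${\rm P}={\rm NP}$, neither $E_\infty(G,r)$ nor $E_2(G,r)$ can be computed
for scalar $G$ to $d$ binary places in time polynomial in $d$ and the length of
the input. For matrix functions, neither can be computed within a factor $1+1/d$
in such time.
\end{Cy}

We make no claim about approximation within a constant factor.

\medskip

The $H^2$ results follow from an asymptotic formula in which the role of the
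boundary Pick matrix is explicit. Let $J=\{\pm1,\ldots,\pm n\}$, and let us call
$D\subseteq J$ {\em symmetric} if $D=-D$. Given nonzero vectors $h_j\in\C^m$ and
real numbers $\gamma_j$ with $h_{-j}=\overline h_j$ and $\gamma_{-j}=\gamma_j$, put
\begin{equation}
P_{jl}=\left\{\begin{array}{ccc}
\re\dfrac{\langle h_j,h_l\rangle}{i(l-j)}&\mbox{for}&j\ne l,\\[2mm]
\gamma_j&\mbox{for}&j=l,\end{array}\right.
\label{2.1}
\end{equation}
where $\langle h,h'\rangle=h'^*h$. If $m=1$ and $u_j=h_j/\overline h_j$, then
$$
P_{jl}=\frac12\,h_j\cdot\frac{1-\overline u_ju_l}{i(l-j)}\cdot\overline h_l
\qquad(j\ne l).
$$
So, up to a diagonal congruence, $P$ is a boundary Pick matrix for the nodes $ij$
and the unimodular values $u_j$, with an arbitrary real diagonal as in \cite{bk}.
For small $\delta>0$ let
\begin{equation}
G_\delta(s)=\sum_{j\in J}\frac{\delta h_j}{s+\eps_j-ij},\qquad
\eps_j=\frac{\delta^2|h_j|^2}{2(1+\delta^2\gamma_j)}.
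\label{2.2}
\end{equation}

\begin{Tm}
There is an absolute constant $C$ with the following property. Let $K\ge2$ be an
upper bound for $n$ and for all $|h_j|$ and $|\gamma_j|$. Let
$0<\delta\le K^{-C}$, and let $r\le 2n$ be even. Then
$$
\Big|E_2(G_\delta,r)^2-(2n-r)-\delta^2\min_D\sum_{j,l\in D}P_{jl}\Big|
\le K^C\delta^3,
$$
where $D$ runs over the symmetric subsets of $J$ with $2n-r$ elements.
\label{T:4}
\end{Tm}

In other words, each pole of a good approximant deletes one row and one column of
the Pick matrix, and the error is determined by the submatrix that remains.

\medskip

Section 3 collects auxiliary facts. Theorem \ref{T:4} and the hardness of Problem
\ref{P:2} are proved in Section 4. In Section 5 we show how a bound on the uniform
error imposes boundary conditions. This is applied in Section 6 to prove Theorem
\ref{T:1}, and in Section 7 to prove the first part of Theorem \ref{T:3}. Section
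8 contains an example.

\section{Some preliminaries}

In each proof an integer $K\ge2$ bounds the data. The symbol $O(X)$ denotes a
quantity of modulus (or norm) at most $K^{c}X$, where $c$ is an absolute constant.
We take $\delta\le K^{-C_0}$, and $\delta=K^{-C_0}$ in the reductions. Only finitely
many estimates occur, and their constants $c$ do not depend on $C_0$ once $C_0$ is
large. We may therefore fix an absolute integer $C_0$ so large that every
quantity $O(\delta)$ below is less than $10^{-2}$. The number of digits of
$\delta^{-1}=K^{C_0}$ is proportional to $\log K$.

\begin{La}
Given nonzero vectors $v_1,\ldots,v_n\in\Z^m$, a vector $\tau\in\Z^m$ and an integer
$k\le n$, it is NP-hard to decide whether
\begin{equation}
\sum_{j\in D}v_j=\tau\quad\mbox{for some}\quad D\subseteq\{1,\ldots,n\}.
\label{3.1}
\end{equation}
This holds for instances in which \eqref{3.1} forces $|D|=k$ and either
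\begin{enumerate}
\item[(a)] all entries are $0$ or $1$, or
\item[(b)] $m=1$ and all the numbers are positive.
\end{enumerate}
\label{L:3.1}
\end{La}

{\bf Proof:} It is NP-complete to decide whether a set of $3k$ points can be
partitioned into triples taken from a given list of $n$ triples \cite{gj}. For
(a), let $v_j$ be the incidence vectors of the triples and $\tau=(1,\ldots,1)$. For
(b), read these vectors as integers in base $n+1$; no carries occur.\qed

\medskip

For $\re a>0$ let $k_a(s)=(s+\overline a)^{-1}$. This is the reproducing kernel of
the space $H^2$ of the right half-plane, so that
$\langle k_a,k_b\rangle=(b+\overline a)^{-1}$. The next two lemmas are standard.

\begin{La}
Let $G=\sum_jg_jk_{a_j}$ with $g_j\in\C^m$, and let $F\in\cR_r$ be a column with
$F(\infty)=0$. Then there is a Blaschke product
$$
B(s)=\prod_z\frac{s-z}{s+\overline z}\qquad(\re z>0)
$$
of degree at most $r$, with zeros symmetric about the real axis, such that
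$$
\|G-F\|_2\ge\Big\|\sum_j\overline{B(a_j)}\,g_jk_{a_j}\Big\|_2 .
$$
\label{L:3.2}
\end{La}

{\bf Proof:} The entries of $F$ have a real common denominator
$\prod(s+\overline z)$ of degree at most $r$, which defines $B$. On the imaginary
axis $\overline BF=F/B$. This function vanishes at infinity and has all its poles
in the right half-plane, so it is orthogonal to $H^2$. The projection of
$\overline Bk_a$ onto $H^2$ is $\overline{B(a)}k_a$. It remains to project
$\overline B(G-F)$, which has the same norm as $G-F$.\qed

\begin{La}
Let $F$ be a scalar rational function with $\|F\|_\infty\le3$ and with poles
$\pi_1,\ldots,\pi_r$, counted with multiplicity. Then
$$
|F(s)|\le3\prod_{l=1}^r\Big(1+\frac{2|\re s|}{|s-\pi_l|}\Big).
$$
\label{L:3.3}
\end{La}

{\bf Proof:} Consider the left or right half-plane containing $s$. Multiply $F$ by
the factors $(s-\pi_l)/(s+\overline\pi_l)$ corresponding to its poles in that
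half-plane, and apply the maximum principle. Then use the inequality
$|s+\overline\pi_l|\le|s-\pi_l|+2|\re s|$.\qed

\begin{La}
Let $x,y$ be unit vectors, let $h\ge\frac9{20}$, and let $A$ be a matrix with
$\|A\|\le\frac1{10}$. Then
$$
\|A+hxy^*\|\le h+\re x^*Ay+4\|A\|^2.
$$
\label{L:3.4}
\end{La}

{\bf Proof:} Put $\xi=\re x^*Ay$, $\varphi=\|A\|$ and $c=h^2+2h\xi$. Since
$|\xi|\le h/4$, we have $c\ge h^2/2$. Write a unit vector as $u=\alpha y+u'$, with
$u'\perp y$ and $|u'|=\beta$. Then
$$
|(A+hxy^*)u|^2\le\varphi^2+c(1-\beta^2)+2h\varphi\beta
\le\varphi^2+c+\frac{h^2\varphi^2}{c}\le h^2+2h\xi+3\varphi^2,
$$
and the last expression does not exceed $(h+\xi+4\varphi^2)^2$.\qed

\section{Principal submatrices of the Pick matrix}

In this section we prove Theorem \ref{T:4} and apply it to a Pick matrix of rank
one.

\medskip

{\bf Proof of Theorem \ref{T:4}:} Put $a_j=\eps_j+ij$, so that
$G_\delta=\sum\delta h_jk_{a_j}$ and $\eps_j=O(\delta^2)$. For numbers $\beta_j$ with
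$|\beta_j|\le1$, let
$$
\Phi(\beta)=\Big\|\sum_{j\in J}\beta_j\delta h_jk_{a_j}\Big\|_2^2
=\delta^2\sum_{j,l\in J}
\frac{\beta_j\overline\beta_l\langle h_j,h_l\rangle}{\eps_j+\eps_l+i(l-j)}.
$$
By the choice of $\eps_j$ in \eqref{2.2},
\begin{equation}
\Phi(\beta)=\sum_{j}(1+\delta^2\gamma_j)|\beta_j|^2+\delta^2\sum_{j\ne l}
\re\frac{\beta_j\overline\beta_l\langle h_j,h_l\rangle}{i(l-j)}+O(\delta^4).
\label{4.1}
\end{equation}
Let $D$ be symmetric with $|D|=2n-r$. The function
$F=\sum_{j\notin D}\delta h_jk_{a_j}$ belongs to $\cR_r$. Applying \eqref{4.1} to the
indicator of $D$, we get
\begin{equation}
\|G_\delta-F\|_2^2=2n-r+\delta^2\sum_{j,l\in D}P_{jl}+O(\delta^4).
\label{4.2}
\end{equation}
This is the required upper bound.

For the lower bound it suffices, by \eqref{4.2}, to consider $F\in\cR_r$ with
$\|G_\delta-F\|_2^2\le2n-r+O(\delta^2)$. Take $B$ from Lemma \ref{L:3.2} and put
$\beta_j=\overline{B(a_j)}$, so that $\Phi(\beta)\le\|G_\delta-F\|_2^2$. Then
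\eqref{4.1} gives
\begin{equation}
\sum_{j\in J}(1-|\beta_j|^2)\ge r-O(\delta^2).
\label{4.3}
\end{equation}
For a zero $z$ of $B$, set
$$
\varphi_j(z)=1-\Big|\frac{a_j-z}{a_j+\overline z}\Big|^2
=\frac{4\eps_j\re z}{|a_j+\overline z|^2}.
$$
These numbers lie in $(0,1]$, and therefore
\begin{equation}
1-|\beta_j|^2\le\sum_z\varphi_j(z).
\label{4.4}
\end{equation}
Let us say that $z$ is {\em attached} to $j$ if $|\im z-j|<\frac12$. A zero is
attached to at most one index. If $z$ is not attached to $j$, then
$|a_j+\overline z|\ge\max\{\frac12,\re z\}$, whence
$\varphi_j(z)\le8\eps_j=O(\delta^2)$. Let $I$ be the set of indices to which some
zero is attached, and let $D=J\setminus I$. Both sets are symmetric.

\medskip

{\bf Step 1:} {\em The set $I$ has $r$ elements, every zero $z$ of $B$ satisfies
$\re z=O(\delta^2)$, and $\beta_j=O(\delta)$ for $j\in I$.}

\medskip

{\bf Proof of Step 1:} Clearly $|I|\le\deg B\le r$. By \eqref{4.4}, the indices in
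$D$ contribute $O(\delta^2)$ to the sum in \eqref{4.3}. Hence
$$
|I|-\sum_{j\in I}|\beta_j|^2\ge r-O(\delta^2).
$$
It follows that $|I|=r$ and that $\beta_j=O(\delta)$ on $I$. In particular, exactly
one zero $z_j$ is attached to each $j\in I$, and $B$ has no other zeros. Now
\eqref{4.4} yields $\varphi_j(z_j)\ge\frac12$. Since
$\varphi_j(z_j)\le4\eps_j/\re z_j$, we get $\re z_j\le8\eps_j$.

\medskip

{\bf Step 2:} {\em For $j\in D$ we have $\beta_j=1+O(\delta^2)$ and
$|\beta_j|^2=1-O(\delta^4)$.}

\medskip

{\bf Proof of Step 2:} Every zero $z$ satisfies $|a_j+\overline z|\ge\frac12$. By
Step 1,
$$
\frac{a_j-z}{a_j+\overline z}=1-\frac{2\re z}{a_j+\overline z}=1+O(\delta^2)
\quad\mbox{and}\quad\varphi_j(z)=O(\delta^4).
$$
The first relation gives the first claim. The second, together with \eqref{4.4},
gives the other.

\medskip

We now return to \eqref{4.1}. The diagonal terms with $j\in I$ are nonnegative, and
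the nondiagonal terms with an index in $I$ are $O(\delta^3)$ by Step 1. Evaluating
the remaining terms by Step 2, we obtain
$$
\|G_\delta-F\|_2^2\ge\Phi(\beta)\ge2n-r+\delta^2\sum_{j,l\in D}P_{jl}-O(\delta^3),
$$
and the theorem follows.\qed

\medskip

{\bf Proof of Theorem \ref{T:2} and of Theorem \ref{T:3}(2):} Take an instance from
Lemma \ref{L:3.1}. Put $v_{-j}=v_j$ and
\begin{equation}
h_j=(1-ij)v_j,\qquad\gamma_j=|v_j|^2-4\langle v_j,\tau\rangle,\qquad r=2(n-k).
\label{4.5}
\end{equation}
(For $m=1$ the values $u_j$ are those of the Blaschke factor $\frac{1-s}{1+s}$ at
the nodes.) Since $(1-ij)(1+il)=1+jl+i(l-j)$, formula \eqref{2.1} gives
$P_{jl}=\langle v_j,v_l\rangle$ for $j\ne l$. Hence, if $D_+$ denotes the positive
part of a symmetric set $D$,
$$
\sum_{j,l\in D}P_{jl}=4\Big|\sum_{j\in D_+}v_j-\tau\Big|^2-4|\tau|^2 .
$$
By Theorem \ref{T:4},
\begin{equation}
E_2(G_\delta,r)^2=2k+4\delta^2(\Delta-|\tau|^2)+O(\delta^3),\qquad
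\Delta=\min_{|D_+|=k}\Big|\sum_{j\in D_+}v_j-\tau\Big|^2 .
\label{4.6}
\end{equation}
The integer $\Delta$ vanishes exactly when \eqref{3.1} holds. So \eqref{3.1} is
equivalent to
$$
E_2(G_\delta,r)^2\le2k+4\delta^2\big({\textstyle\frac12}-|\tau|^2\big),
$$
and in either case the two sides differ by at least $\delta^2$.

In case (b) of Lemma \ref{L:3.1}, $G_\delta$ is scalar and $\log K$ is polynomial in
the length of the instance. This proves Theorem \ref{T:2}. In case (a), $K$ itself
is polynomial, and so are all numerators and denominators in \eqref{2.2}. This
proves Theorem \ref{T:3}(2).\qed

\section{Boundary conditions and the uniform norm}

By a {\em test} we mean a boundary condition of the form
\begin{equation}
\re x^*F(i\omega)y\le b,
\label{5.1}
\end{equation}
where $\omega>0$, $x$ and $y$ are unit vectors, and $|b|\le\frac1{10}$. For scalar $F$
this reads $\re\lambda F(i\omega)\le b$ with $|\lambda|=1$. The next lemma converts
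a list of tests into a single approximation problem.

\begin{La}
Let $(\omega_\nu,x_\nu,y_\nu,b_\nu)$, $\nu=1,\ldots,L$, be tests such that the $2L$
numbers $\pm\omega_\nu$ are at mutual distances at least $\kappa$. Let $\eps>0$ be such
that $\theta:=5L\eps/\kappa\le\frac14$, and define $G\in\cR$ by
\begin{equation}
G(s)=-\sum_{\nu=1}^L(1-b_\nu)\left(\frac{\eps\,x_\nu y_\nu^*}{s+\eps-i\omega_\nu}
+\frac{\eps\,\overline{x_\nu y_\nu^*}}{s+\eps+i\omega_\nu}\right).
\label{5.2}
\end{equation}
Let $F$ be a real rational matrix function.
\begin{enumerate}
\item If $\|G-F\|_\infty\le1+\theta$, then $\|F\|_\infty\le3$ and
$$
\re x_\nu^*F(i\omega_\nu)y_\nu\le b_\nu+2\theta\qquad(\nu=1,\ldots,L).
$$
\item If $\|F\|_\infty\le\frac1{10}$ and, for every $\nu$,
$$
\re x_\nu^*F(i\omega)y_\nu+4\|F(i\omega)\|^2+\theta\le b_\nu
\quad\mbox{whenever}\quad|\omega-\omega_\nu|\le\frac\kappa2,
$$
then $\|G-F\|_\infty\le1$.
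\end{enumerate}
\label{L:5.1}
\end{La}

{\bf Proof:} By symmetry we only need to consider $\omega\ge0$. If $\omega$ is at
distance at least $\kappa/2$ from the center $\pm\omega_\nu$ of one of the $2L$
fractions in \eqref{5.2}, then that fraction contributes at most $2.2\,\eps/\kappa$
to $\|G(i\omega)\|$. So $\|G(i\omega)\|\le\theta$ outside the intervals
$|\omega-\omega_\nu|\le\kappa/2$, while on the $\nu$-th interval
\begin{equation}
\|G(i\omega)+(1-b_\nu)\zeta x_\nu y_\nu^*\|\le\theta,\qquad
\zeta=\frac{\eps}{\eps+i(\omega-\omega_\nu)}.
\label{5.3}
\end{equation}
Note that $|\zeta-\frac12|=\frac12$. Thus $\|G\|_\infty\le1.1+\theta$, which gives the
bound on $F$ in (1). At $\omega=\omega_\nu$ we have $\zeta=1$, and therefore
$$
\re x_\nu^*F(i\omega_\nu)y_\nu+1-b_\nu-\theta\le\|F(i\omega_\nu)-G(i\omega_\nu)\|
\le1+\theta.
$$
This proves (1).

In (2) the claim is clear outside the intervals. On the $\nu$-th interval put
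$h=(1-b_\nu)/2$. By \eqref{5.3} and Lemma \ref{L:3.4},
\begin{align*}
\|F(i\omega)-G(i\omega)\|&\le\|F(i\omega)+hx_\nu y_\nu^*\|+h+\theta\\
&\le1-b_\nu+\re x_\nu^*F(i\omega)y_\nu+4\|F(i\omega)\|^2+\theta\le1.\qquad\qed
\end{align*}

\section{The scalar case}

In this section we prove Theorem \ref{T:1}. Since tests are convex conditions, the
combinatorial choices have to come from the bound on the degree. We shall use the
fact that the two functions
\begin{equation}
m_y(x)=\frac1{1+iyx},\qquad y\in\Big\{\frac12,\,2\Big\},
\label{6.1}
\end{equation}
both satisfy $m_y(0)=1$ and $\im m_y(\pm1)=\mp\frac25$, with
$\re m_y(\pm1)\in\{\frac15,\frac45\}$. Step 3 below shows that no other simple
fraction does so. Each pair of poles of the approximant will have to choose one
of the two, and one more condition will add up the choices. (Two-valued data tied
by one linear relation are used for polynomial interpolation in \cite{ps}.)

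\medskip

{\bf Proof of Theorem \ref{T:1}:} Take an instance as in Lemma \ref{L:3.1}(b). Put
$V=v_1+\ldots+v_n$, $K=2+n+V+\tau$ and
$$
w_j=\delta^6jv_j,\qquad\kappa=\delta^{10},\qquad\eps=\delta^{20},\qquad r=2n.
$$
For a scalar function $F$ we rescale its values near the point $ij$ by setting
$$
\mu_j(x)=i\delta^{-2}F\big(i(j+w_jx)\big)\qquad(x\in\R,\ j=1,\ldots,n).
$$
Consider the three rectangles
\begin{align*}
Q_0&=\{\mu:\ |\re\mu-1|\le\delta,\ |\im\mu|\le\delta\},\\
Q_{\pm1}&=\{\mu:\ {\textstyle\frac1{10}\le\re\mu\le\frac9{10},\
|\im\mu\pm\frac25|\le\delta}\}.
\end{align*}
We impose the following tests.
\begin{enumerate}
\item[${\bf T}_1$:] For each $j$ and each $x_0\in\{0,\pm1\}$, the condition
$i\delta^{-2}F(i\omega)\in Q_{x_0}$ consists of four inequalities
$\re\lambda F(i\omega)\le b$ with $\lambda\in\{\pm1,\pm i\}$. We impose one of them at
each of the frequencies $\omega=j+w_jx_0+l\kappa$, $l=1,2,3,4$.
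\item[${\bf T}_2$:] The two inequalities that make up
$|\re F(i\omega)-\delta^8(V+3\tau)|\le\delta^8$ are imposed at $\omega=\kappa$ and
$\omega=2\kappa$, respectively.
\item[${\bf T}_3$:] The two inequalities that make up $|\re F(i\omega)|\le\delta^9$
are imposed at $\omega=\delta^{-6}+\kappa$ and $\omega=\delta^{-6}+2\kappa$,
respectively.
\end{enumerate}
There are $L=12n+4$ tests. They satisfy the hypotheses of Lemma \ref{L:5.1}, with
$\theta=5L\delta^{10}=O(\delta^{10})$. The function $G$ defined by \eqref{5.2} is
computed in polynomial time. We show that $E_\infty(G,r)\le1$ if \eqref{3.1} holds,
and that otherwise no real rational $F$ of degree at most $r$ satisfies
$\|G-F\|_\infty\le1+\theta$.

\medskip

{\bf Step 1:} {\em If \eqref{3.1} holds, then $E_\infty(G,r)\le1$.}

\medskip

{\bf Proof of Step 1:} Put $y_j=\frac12$ for $j\in D$ and $y_j=2$ otherwise. Then
\begin{equation}
\sum_{j=1}^n\frac{2v_j}{y_j}=V+3\sum_{j\in D}v_j .
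\label{6.2}
\end{equation}
Define $F\in\cR_r$ by
$$
F(s)=\sum_{j=1}^n\Big(\frac{\rho_j}{s-\pi_j}+\frac{\overline\rho_j}{s-\overline\pi_j}\Big),
\qquad\rho_j=-\frac{i\delta^2w_j}{y_j},\qquad\pi_j=ij-\frac{w_j}{y_j}.
$$
On the imaginary axis each fraction is bounded by $\delta^2$, and it is
$O(\delta^8)$ at distance at least $\frac12$ from its center. Hence
$\|F\|_\infty\le2\delta^2$, and $\mu_j(x)=m_{y_j}(x)+O(\delta^6)$ for $|x|\le2$.

A frequency within $\kappa/2$ of a test in ${\bf T}_1$ corresponds to a point $x$ with
$|x-x_0|\le5\delta^4$. The point $m_{y_j}(x_0)$ lies in $Q_{x_0}$, at distance
$\delta$ from the boundary. So at such a frequency $F$ satisfies the inequality of
the test with margin at least $\delta^3-O(\delta^6)$. This exceeds
$4|F|^2+\theta=O(\delta^4)$.

For $0\le\omega\le3\kappa$, formula \eqref{6.2} gives
$F(i\omega)=\delta^8(V+3\tau)+O(\delta^{14})$. For $\omega\ge\delta^{-6}$ we have
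$F(i\omega)=O(\delta^{14})$. Thus the margins in ${\bf T}_2$ and ${\bf T}_3$ are at
least $\delta^9/2$, whereas $4|F|^2+\theta=O(\delta^{10})$ there. The claim follows
from Lemma \ref{L:5.1}(2).

\medskip

For the rest of the proof, $F$ is a real rational function of degree at most $2n$,
stable or not, with $\|G-F\|_\infty\le1+\theta$. By Lemma \ref{L:5.1}(1),
$\|F\|_\infty\le3$ and $F$ passes all the tests up to an error $O(\delta^{10})$.

\medskip

{\bf Step 2:} {\em The function $F$ has the form
\begin{equation}
F(s)=F(\infty)+\sum_{j=1}^n
\Big(\frac{\rho_j}{s-\pi_j}+\frac{\overline\rho_j}{s-\overline\pi_j}\Big),
\label{6.3}
\end{equation}
where $|\pi_j-ij|\le\delta^3$, $\rho_j=O(\delta^3)$ and $F(\infty)=O(\delta^9)$.}

\medskip

{\bf Proof of Step 2:} Suppose that $F$ has no pole within $\delta^3$ of $ij$. By
Lemma \ref{L:3.3}, $|F|\le3(1+\frac1{2n})^{2n}<9$ on the disk
$|s-ij|\le\delta^3/(8n)$. By Cauchy's estimate, $F'=O(\delta^{-3})$ on the concentric
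disk of half the radius. The twelve test points in ${\bf T}_1$ that belong to $j$
are within $O(\delta^6)$ of $ij$. Hence the values of $\mu_j$ at these points differ
by $O(\delta)$. But one of the tests gives $\re\mu_j\ge1-O(\delta)$, and another gives
$\re\mu_j\le\frac9{10}+O(\delta)$. This is a contradiction.

So $F$ has a pole $\pi_j$ within $\delta^3$ of $ij$ for every $j$. These poles and
their conjugates exhaust the degree, so they are simple and \eqref{6.3} holds.
Letting $s\to\pi_j$ in Lemma \ref{L:3.3}, we get
$|\rho_j|\le6\delta^3(1+4\delta^3)^{2n}=O(\delta^3)$. Consequently
$F(i\omega)=F(\infty)+O(\delta^9)$ for $\omega\ge\delta^{-6}$. Since $F(\infty)$ is real,
the tests ${\bf T}_3$ show that $F(\infty)=O(\delta^9)$.

\medskip

{\bf Step 3:} {\em For each $j$ there is $y_j\in\{\frac12,2\}$ such that}
\begin{equation}
\rho_j=-\frac{i\delta^2w_j}{y_j}+O(\delta^9).
\label{6.4}
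\end{equation}

{\bf Proof of Step 3:} By Step 2, for $|x|\le2$ we have
$$
\mu_j(x)=m(x)+O(\delta),\quad\mbox{where}\quad m(x)=\frac{\rho}{x-\pi},\quad
\rho=\frac{\rho_j}{\delta^2w_j},\quad\pi=\frac{\pi_j-ij}{iw_j}.
$$
Call $x_0\in\{0,\pm1\}$ {\em regular} if $|\pi-x_0|\ge\delta$. The four test points $x$
that belong to $x_0$ satisfy $|x-x_0|\le4\delta^4$. If $x_0$ is regular, then
$m(x)=m(x_0)(1+O(\delta^3))$ at each of them. Thus $m(x_0)$ satisfies the four
inequalities defining $Q_{x_0}$ up to an error $O(\delta)+O(\delta^3)|m(x_0)|$. This
implies first that $|m(x_0)|\le3$, and then that
\begin{equation}
\operatorname{dist}(m(x_0),Q_{x_0})=O(\delta).
\label{6.5}
\end{equation}

At most one of the three points fails to be regular. If it is $0$, then
$m(-1)=-m(1)(1+O(\delta))$. This is impossible, because by \eqref{6.5} both numbers
have real part at least $\frac1{10}-O(\delta)$. If it is $\pm1$, then
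$m(\mp1)=m(0)(\frac12+O(\delta))=\frac12+O(\delta)$. This is impossible as well,
because $|\im m(\mp1)|=\frac25+O(\delta)$. So \eqref{6.5} holds at all three points.

Write $1/m(x)=\alpha x+\beta$, where $\alpha=1/\rho$. By \eqref{6.5} we have
$\beta=1+O(\delta)$ and $|m(\pm1)|\ge\frac13$, so that $|\beta\pm\alpha|\le3$. The
relations $\im m(\pm1)=\mp\frac25+O(\delta)$ now take the form
$$
\im\alpha=\frac25|1+\alpha|^2+O(\delta),\qquad
\im\alpha=\frac25|1-\alpha|^2+O(\delta).
$$
Subtracting, we find $\re\alpha=O(\delta)$. Then either relation gives
$(\im\alpha-2)(\im\alpha-\frac12)=O(\delta)$. Hence $\alpha=iy_j+O(\delta)$ with
$y_j\in\{\frac12,2\}$. Since $\rho_j=\delta^2w_j/\alpha$, this is \eqref{6.4}.

\medskip

{\bf Step 4:} {\em The set $D=\{j:\ y_j=\frac12\}$ satisfies \eqref{3.1}.}

\medskip

{\bf Proof of Step 4:} Let $\omega\in\{\kappa,2\kappa\}$. We substitute \eqref{6.4} and
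$\pi_j=ij+O(\delta^3)$ into \eqref{6.3}. By \eqref{6.2},
$$
F(i\omega)=\delta^8\Big(V+3\sum_{j\in D}v_j\Big)+O(\delta^9).
$$
The tests ${\bf T}_2$ then give $3\,|\sum_{j\in D}v_j-\tau|\le1+O(\delta)$. Since the
sum and $\tau$ are integers, they are equal. This completes the proof of the
theorem.\qed

\section{Approximants of degree one}

Here we prove Theorem \ref{T:3}(1). The source of hardness is now the rank of a
single residue. The combination of entrywise bounds with a rank one constraint
is borrowed from the work of Gillis and Shitov \cite{gs} on matrix approximation
in the maximum norm.

\medskip

{\bf Proof of Theorem \ref{T:3}(1):} The following problem is NP-complete
\cite{sch, gj}: given a list of three-element subsets of $\{1,\ldots,n\}$, decide
whether some set meets each of them in exactly one point. Equivalently, we ask for
signs $w_0=1$, $w_1,\ldots,w_n\in\{\pm1\}$ such that
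\begin{equation}
w_0+w_a+w_b+w_c=0\quad\mbox{for every listed triple }\{a,b,c\}.
\label{7.1}
\end{equation}
Let $K\ge2$ bound $n$ and the number of triples. We use matrices with rows and
columns indexed by $0,\ldots,n$, and we put $X(\omega)=-\delta^{-2}\im F(i\omega)$, the
imaginary part being taken entrywise. Consider the conditions
\begin{equation}
\begin{gathered}
|X_{aa}-1|\le\delta\quad(0\le a\le n),\qquad
|X_{0a}|,\ |X_{a0}|\le1+\delta\quad(1\le a\le n),\\
{\textstyle\frac12}|X_{00}+X_{0a}+X_{0b}+X_{0c}|\le\delta
\quad\mbox{for every listed triple}.
\end{gathered}
\label{7.2}
\end{equation}
Each of them is a pair of inequalities of the form \eqref{5.1}. Here $x$ is $\pm i$
times a coordinate vector, and $y$ is a coordinate vector or
$\frac12(\be_0+\be_a+\be_b+\be_c)$. We number these inequalities $\nu=1,\ldots,L$ and
impose the $\nu$-th one at $\omega_\nu=1+\nu\kappa$, where $\kappa=\delta^4$. Let $G$ be
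given by \eqref{5.2} with $\eps=\delta^8$, so that $\theta=5L\delta^4$. All
numerators and denominators in these data are bounded by a fixed power of $K$.

Suppose that \eqref{7.1} has a solution $w$, and let $F(s)=2\delta^2ww^{\top}/(s+1)$.
Then $F\in\cR_1$ and $\|F\|_\infty=O(\delta^2)$. Near the test frequencies
$X(\omega)=ww^\top+O(\delta^4)$. So every test is passed with margin at least
$\delta^3-O(\delta^6)$, which exceeds $4\|F\|_\infty^2+\theta=O(\delta^4)$. By Lemma
\ref{L:5.1}(2), $E_\infty(G,1)\le1$.

Conversely, let $F\in\cR_1$ and $\|G-F\|_\infty\le1+\theta$. Then
$F(s)=F(\infty)+R/(s+p)$, where $F(\infty)$, $R$ and $p$ are real and
$\operatorname{rank}R\le1$. By Lemma \ref{L:5.1}(1), $\|F\|_\infty\le3$, and hence
$\|R/(i+p)\|\le6$. Therefore
$$
\|F(i\omega_\nu)-F(i)\|\le6\,\frac{|\omega_\nu-1|}{|i\omega_\nu+p|}=O(\delta^4).
$$
It follows from the same lemma that the matrix $X=X(1)=\delta^{-2}R/(1+p^2)$
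satisfies \eqref{7.2} up to errors $O(\delta)$. Since $X$ has rank at most one,
$$
X_{0a}X_{a0}=X_{00}X_{aa}=1+O(\delta).
$$
Both factors on the left are at most $1+O(\delta)$ in modulus. Hence
$X_{0a}=w_a+O(\delta)$ with $w_a=\pm1$, and the last condition in \eqref{7.2} gives
\eqref{7.1}. Thus $E_\infty(G,1)\ge1+\theta$ when \eqref{7.1} has no solution.\qed

\section{An example}

We illustrate the construction of Section 4 with the data
$$
n=3,\qquad(v_1,v_2,v_3)=(1,2,4),\qquad\tau=5,\qquad k=2.
$$
Formulas \eqref{4.5} give $r=2$ and
$$
(h_1,h_2,h_3)=(1-i,\ 2-4i,\ 4-12i),\qquad
(\gamma_1,\gamma_2,\gamma_3)=(-19,-36,-64).
$$
The function $G_\delta$ is a sum of three lightly damped modes with frequencies
$1$, $2$ and $3$. Each mode consists of two conjugate fractions, whose squared norms
are $1-19\delta^2$, $1-36\delta^2$ and $1-64\delta^2$, respectively. An approximant of
degree two can retain one mode. By \eqref{4.2}, the three choices lead to the
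following squared errors, up to terms of order $\delta^4$:
$$
\begin{array}{c|c|c}
\mbox{retained mode}&\sum_{j\in D_+}v_j&\|G_\delta-F\|_2^2\\ \hline
1&6&4-96\,\delta^2\\
2&5&4-100\,\delta^2\\
3&3&4-84\,\delta^2
\end{array}
$$
By Theorem \ref{T:4}, no other approximant of degree two does better than the
second line by more than $O(\delta^3)$. The first mode has the largest norm, yet it
is better to retain the second, because the two discarded modes then solve the
subset sum problem $v_1+v_3=\tau$.

\begin{thebibliography}{99}

\bibitem{aak} V. M. Adamjan, D. Z. Arov and M. G. Krein, {\em Analytic properties of
Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem},
Math. USSR-Sb. {\bf 15} (1971), 31--73.

\bibitem{acnt} A. A. Ahmadi, A. Chaudhry, I. Narang and Y. Tang, {\em Complexity of
output feedback stabilization}, arXiv:2609.20636.

\bibitem{aa} A. C. Antoulas and A. Astolfi, {\em $H_\infty$-norm approximation}, in:
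Unsolved Problems in Mathematical Systems and Control Theory (V. D. Blondel and
A. Megretski, eds.), Princeton University Press, 2004.

\bibitem{bbc} L. Baratchart, A. Borichev, S. Chevillard, C. Coiffard Marre and
R. Zarouf, {\em Lower bounds in $H^2$-rational approximation to Blaschke products},
arXiv:2603.16295.

\bibitem{bco} L. Baratchart, M. Cardelli and M. Olivi, {\em Identification and
rational $L^2$ approximation: a gradient algorithm}, Automatica {\bf 27} (1991),
413--418.

\bibitem{bs} G. Barkai and I. Shames, {\em On the NP-hardness of unconstrained static
output feedback stabilization}, arXiv:2609.38728.

\bibitem{bpr} S. Basu, R. Pollack and M.-F. Roy, {\em Algorithms in Real Algebraic
Geometry}, 2nd ed., Springer, 2006.

\bibitem{bt} V. Blondel and J. N. Tsitsiklis, {\em NP-hardness of some linear control
design problems}, SIAM J. Control Optim. {\bf 35} (1997), 2118--2127.

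\bibitem{bol} V. Bolotnikov, {\em Boundary interpolation by finite Blaschke products},
arXiv:1609.09843.

\bibitem{bk} V. Bolotnikov and A. Kheifets, {\em Boundary Nevanlinna--Pick
interpolation problems for generalized Schur functions}, Oper. Theory Adv. Appl.
{\bf 165} (2006), 67--119.

\bibitem{gj} M. R. Garey and D. S. Johnson, {\em Computers and Intractability},
Freeman, 1979.

\bibitem{gs} N. Gillis and Y. Shitov, {\em Low-rank matrix approximation in the
infinity norm}, Linear Algebra Appl. {\bf 581} (2019), 367--382.

\bibitem{glover} K. Glover, {\em All optimal Hankel-norm approximations of linear
multivariable systems and their $L^\infty$-error bounds}, Internat. J. Control
{\bf 39} (1984), 1115--1193.

\bibitem{gab} S. Gugercin, A. C. Antoulas and C. Beattie, {\em $\mathcal H_2$ model
reduction for large-scale linear dynamical systems}, SIAM J. Matrix Anal. Appl.
{\bf 30} (2008), 609--638.

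\bibitem{gt} M. H. Gutknecht and L. N. Trefethen, {\em Nonuniqueness of best rational
Chebyshev approximations on the unit disk}, J. Approx. Theory {\bf 39} (1983),
275--288.

\bibitem{hmc} B. Hanzon, J. M. Maciejowski and C. T. Chou, {\em Optimal $H_2$ order-one
reduction by solving eigenproblems for polynomial equations}, preprint, 2007.

\bibitem{liu} Z. Liu, {\em The complexity of minimal positive realization},
arXiv:2610.27962.

\bibitem{lof} J. L\"ofberg, {\em Static output-feedback stabilization is NP-hard},
arXiv:2609.16886.

\bibitem{meg} A. Megretski, {\em H-infinity model reduction with guaranteed
suboptimality bound}, Proc. American Control Conference, 2006.

\bibitem{ml} L. Meier and D. G. Luenberger, {\em Approximation of linear constant
systems}, IEEE Trans. Automat. Control {\bf 12} (1967), 585--588.

\bibitem{ps} M. R. Przyby{\l}ek and P. Siedlecki, {\em Information-based complexity vs
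computational complexity in phaseless polynomial interpolation}, arXiv:2603.21008.

\bibitem{sch} T. J. Schaefer, {\em The complexity of satisfiability problems}, Proc.
10th ACM Symposium on Theory of Computing, 1978, 216--226.

\end{thebibliography}

\end{document}
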